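\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mst}{\mathcal{M}^{\mathrm{st}}}
\newcommand{\udim}{\underline{\dim}\,}

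\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Categorified quantum canonical bases and vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We categorify the quantum Fock--Goncharov basis of every triangulated marked surface, with or without punctures. For each lamination we construct a graded vector space from the vanishing cycle cohomology of transverse quiver Grassmannians. Its graded dimension, taken without signs, is the corresponding quantum basis element. We realize these Grassmannians as moduli spaces for a framed quiver with an explicit potential, with no restriction on the lamination. For generic values of the parameters in the potential, the resulting spaces of framed BPS states are of Hodge--Tate type, satisfy hard Lefschetz, and carry an action of a product of symmetric groups. The quantum bangles, bands and bracelets are recovered as dimensions, invariants and traces.
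\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Canonical bases and their quantization}

Let $\Sigma$ be a marked bordered surface with an ideal triangulation $T$, and let $\Gamma_T$ be the lattice with a basis $\ee_j$ indexed by the internal edges of $T$. Fock and Goncharov~\cite{FG} attached to each integral lamination $\ell$ a Laurent polynomial $\II(\ell)$ in the shear coordinates of $T$. These are the canonical functions on the moduli space of framed $PGL_2$-local systems.

For surfaces without punctures, Allegretti~\cite{A} gave a categorification of these functions. His Theorem~1.2 expresses each coefficient of $\II(\ell)$ as the alternating sum of the Betti numbers of a subset of a quiver Grassmannian. His Theorem~1.3 identifies this subset with a moduli space of framed quiver representations, provided that all framing arrows point the same way. That hypothesis excludes every lamination containing a loop. He asked for extensions to punctured surfaces and to the quantized basis \cite[Section~1.5]{A}, and he noted that no canonical potential was known for a general framed quiver \cite[Section~5.1]{A}.

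The quantized basis elements $\II^q(\ell)$ were constructed by Allegretti and Kim~\cite{AK} from the quantum trace of Bonahon and Wong~\cite{BW}; see~\cite{IK,MQ} for surfaces with boundary. They lie in the quantum torus with multiplication $X_\uu X_\vv=q^{\langle\uu,\vv\rangle}X_{\uu+\vv}$. Cho, Kim, Kim and Oh~\cite{CKKO} proved that their coefficients are positive. Mandel and Qin~\cite{MQ} identified them with the quantum theta functions of Davison and Mandel, who had left the categorification of theta functions as a problem~\cite{DM}. In this paper we construct graded vector spaces whose graded dimensions are the $\II^q(\ell)$, for all surfaces, triangulations and laminations.

\subsection{The graded vector spaces}
\label{sec:introspaces}

The triangulation determines a quiver $Q$ with a potential $W$, which has one cubic term for each triangle. Suppose that each nonperipheral curve of $\ell$ carries a local system whose rank is the weight of the curve. These local systems $V$ determine a representation $M(V)$ of $Q$. We write $M_{T,\ell}$ for this representation when the holonomy around each loop is a single Jordan block. For $\dd\in\Gamma_T$ we consider the quiver Grassmannian $\Gr_\dd(M)$ and its \emph{transverse locus}
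\[
\Gr^\circ_\dd(M)=\{N\in\Gr_\dd(M):\Hom(M/N,N)=0\}.
\]
This is not the subset used in~\cite{A}, whose definition needs to be changed already for $q=1$; see Remark~\ref{rem:ext}.

Two further changes are needed for the quantum basis. First, constant coefficients are replaced by the complex $\Phi$ whose stalk at $N$ is the vanishing cohomology of $\Tr W$ at $N$. Let $X_\hh$ be the lowest term of $\II^q(\ell)$, let $E$ be the Euler form of $Q$, and put $D(\dd)=\langle\dd,\hh\rangle-E(\dd,\dd)$. If every nonperipheral loop of $\ell$ has weight one, then all submodules are transverse, and we set
\begin{equation}
\label{eqn:H0}
\cH^{T,\ell}_{\dd+\hh,i}=H^{i+D(\dd)}(\Gr_\dd(M_{T,\ell}),\Phi).
\end{equation}
Second, a loop of higher weight requires two different support conditions. The module of a loop $\gamma$ of weight $k$ has a canonical filtration $M_1\subset\dots\subset M_k$. Its transverse locus is the disjoint union of
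\[
G^+_\dd=\{N\not\subseteq M_{k-1}\}\qquad\text{and}\qquad G^-_\dd=\{N\subseteq M_{k-1},\ M_1\not\subseteq N\},
\]
and we set
\begin{equation}
\label{eqn:Hloop}
\cH^{T,k\gamma}_{\dd+\hh,i}=H_c^{i+D(\dd)}(G^+_\dd,\Phi)\oplus H^{i+D(\dd)}(G^-_\dd,\Phi).
\end{equation}
For a general lamination, $\cH^{T,\ell}$ is a tensor product of such spaces (Definition~\ref{def:H}). Our main result is the following.

\begin{theorem}
\label{thm:intro1}
Let $\Sigma$ be a marked bordered surface, with or without punctures. For every ideal triangulation $T$ and every lamination $\ell$,
\[
\II^q(\ell)=\sum_{\dd\in\Gamma_T,\,i\in\ZZ}\dim\cH^{T,\ell}_{\dd,i}\cdot q^iX_\dd.
\]
\end{theorem}

In particular, the coefficients of the classical function $\II(\ell)$ are dimensions of vector spaces, with no cancellation.

\subsection{Framed quivers with potential}

The framed quiver $\widetilde Q$ has one additional vertex $\infty$. It has $\langle\ee_j,\hh\rangle$ arrows from $j$ to $\infty$, where a negative number means arrows in the opposite direction. In Section~\ref{sec:potential} we write down a potential $\widetilde W$ on $\widetilde Q$ whose only parameters are the holonomies of $V$. Let $\Mst_\dd$ be the moduli space of stable modules of dimension $(\dd,1)$ over the completed Jacobian algebra, for the stability condition of~\cite{A}. It lies in a smooth variety $\mathcal S_\dd$ of stable representations of $\widetilde Q$. We write $\mathcal P$ for the restriction to $\Mst_\dd$ of the Donaldson--Thomas sheaf $\phi_{\Tr\widetilde W}\QQ[\dim\mathcal S_\dd]$.

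\begin{theorem}
\label{thm:intro2}
For every lamination and every choice of $V$, there is an isomorphism of varieties $\Mst_\dd\cong\Gr_\dd(M(V))$. Over the transverse locus it identifies $\mathcal P$ with $\Phi[D(\dd)]$.
\end{theorem}

Thus the hypothesis of \cite[Theorem~1.3]{A} can be dropped. Suppose now that the holonomy around each loop has distinct eigenvalues, and put
\[
\cV_{\dd+\hh,i}=H^i(\Mst_\dd,\mathcal P).
\]
This is the natural model for the space of framed BPS states~\cite{GMN,CN}. Let $\mathfrak S=\prod_\gamma\mathfrak S_{k_\gamma}$, where $\gamma$ runs over the nonperipheral loops of $\ell$ and $k_\gamma$ is the weight of $\gamma$. Such a loop contributes a Chebyshev polynomial of the first kind to $\II^q(\ell)$, and for this reason $\II^q(\ell)$ is called a \emph{bracelet}. Using powers instead gives the \emph{bangle} of $\ell$, and using Chebyshev polynomials of the second kind gives the \emph{band}~\cite{Thurston}.

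\begin{theorem}
\label{thm:intro3}
For every lamination, the following statements hold.
\begin{enumerate}
\item Each $\cV_{\dd,i}$ is a pure Hodge structure of Tate type. Cup product with the tautological ample class gives isomorphisms $\cV_{\dd,-i}\cong\cV_{\dd,i}$ for $i\geq0$.
\item The monodromy obtained by varying the eigenvalues is an action of $\mathfrak S$ on $\cV$ commuting with this class.
\item The graded dimensions of $\cV$ and $\cV^{\mathfrak S}$ are the quantum bangle and the quantum band of $\ell$. If $w\in\mathfrak S$ is a cycle of maximal length in every factor, then
\[
\II^q(\ell)=\sum_{\dd,i}\Tr(w\,|\,\cV_{\dd,i})\cdot q^iX_\dd.
\]
\end{enumerate}
\end{theorem}

In the language of~\cite{GMN,CN}, part~1 says that there are no exotic states and provides the action of the rotation group. Part~3 proves the formula of C\'ordova and Neitzke for the framed protected spin character, read with vanishing cycle coefficients, when the loops have weight one. It also gives the correction needed for higher weights.

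\subsection{Earlier work}

Quantum cluster monomials were expressed through quiver Grassmannians by Qin~\cite{Qin} for acyclic quivers, and through vanishing cycles by Efimov~\cite{Efimov}, following Nagao~\cite{Nagao}. Davison~\cite{Davison} proved purity and hard Lefschetz in that setting, and we use his method for the latter. For laminations without loops on an unpunctured surface, our results are therefore close to his. Loops are not cluster monomials, and they cannot be reached by mutation. Their classical expansions were studied through quiver Grassmannians in~\cite{Dupont,Haupt,GLS}, and quantum formulas for the Kronecker quiver appear in~\cite{DX}.

Our induction over cyclic coverings is a form of Haupt's iterated gradings~\cite{Haupt} and of the tower argument of Louder and Wilton~\cite{LW}. We combine it with hyperbolic localization of vanishing cycles~\cite{Richarz,Descombes}. The treatment of Jordan blocks is modeled on the cell decompositions of~\cite{CEFR}. A correspondence between quiver Grassmannians and framed quivers with potential was used by Williams~\cite{Williams}, and potentials for particular line defects appear in~\cite{CN,Cirafici}. The role of monodromy is suggested by Nakajima's work on acyclic quivers~\cite{Nakajima}.

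\subsection{Limitations and open questions}

One would like each coefficient of $\II^q(\ell)$ to be the Poincar\'e polynomial of a single subset of $\Gr_\dd(M_{T,\ell})$, or of a framed moduli space for some better potential. Proposition~\ref{prop:sharp} shows that both statements are false on the annulus.

When $\ell$ has several loops of weight at least two, our definition of $\cH^{T,\ell}$ uses an ordering of these loops. The trace formula in Theorem~\ref{thm:intro3} does not. In the presence of such loops we construct an $\mathfrak{sl}_2$-action on $\cV$, but not on $\cH^{T,\ell}$. For punctured surfaces our potential contains no cycles around the punctures, and we do not study the effect of adding them.

\subsection{Organization}

Section~\ref{sec:bases} recalls the quantum canonical basis. Section~\ref{sec:modules} computes homomorphisms between the modules attached to curves. Section~\ref{sec:vanishing} proves Theorem~\ref{thm:intro1}, and Section~\ref{sec:framed} proves Theorems~\ref{thm:intro2} and~\ref{thm:intro3}. All varieties are complex and reduced, and cohomology has rational coefficients.

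\section{Quantum canonical bases from surfaces}
\label{sec:bases}

\subsection{Triangulations and curves}

By a \emph{triangulated surface} we mean an oriented surface obtained from a set of triangles, with their vertices removed, by gluing some pairs of sides. Two sides of one triangle may be glued together. An edge is \emph{internal} if it comes from two sides, and is a \emph{boundary edge} otherwise. The main example is a marked bordered surface with an ideal triangulation $T$. We also allow infinite and disconnected surfaces, since we will pass to coverings. All vectors indexed by edges have finite support, and $\Gamma_T$ consists of the integral vectors that vanish on boundary edges.

The quiver $Q$ has a vertex for each edge. It has an arrow for each corner of each triangle, going from a side to the next side in counterclockwise order. We do not cancel 2-cycles. Put
\[
E(\uu,\vv)=\sum_ju_jv_j-\sum_{a:j\to j'}u_jv_{j'},\qquad\langle\uu,\vv\rangle=E(\vv,\uu)-E(\uu,\vv).
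\]
If the sides of a triangle $\Delta$ are numbered counterclockwise by $\ZZ/3$, put $\omega_\Delta(\uu,\vv)=\sum_i(u_iv_{i+1}-u_{i+1}v_i)$. Then $\langle\uu,\vv\rangle=\sum_\Delta\omega_\Delta(\uu,\vv)$.

The quantum torus is the $\ZZ[q^{\pm1/4}]$-algebra with a basis $X_\vv$ indexed by half-integral vectors and with $X_\uu X_\vv=q^{\langle\uu,\vv\rangle}X_{\uu+\vv}$. The \emph{bar involution} is the anti-automorphism that fixes each $X_\vv$ and inverts $q^{1/4}$.

\begin{definition}
A \emph{curve} is an embedded loop, or an embedded arc with endpoints on boundary edges, which the edges cut into finitely many \emph{segments}, each joining two different sides of a triangle.
\end{definition}

We direct each segment like the arrow of the corner that it cuts off. A curve $\gamma$ then becomes a quiver with a morphism to $Q$. Its vertices are the points where $\gamma$ meets the edges. For such a point $p$ we write $\ee_p$, $d_p$, $N_p$ for the data attached to the edge containing $p$. A point on an internal edge is a \emph{sink} if both adjacent segments end there, and a \emph{source} if both start there. A curve without sinks or sources is \emph{peripheral}; it goes around a single marked point.

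Put $\hh_\gamma=-\frac12\sum_p\ee_p$. Since $\omega_\Delta(\dd,\ee_1+\ee_2)=d_1-d_2$, every $\dd\in\Gamma_T$ satisfies
\begin{equation}
\label{eqn:index}
\langle\dd,\hh_\gamma\rangle=\frac12\sum_{\sigma:p\to p'}(d_{p'}-d_p)=\sum_pd_p-\sum_{\sigma:p\to p'}d_p=\sum_{p\text{ sink}}d_p-\sum_{p\text{ source}}d_p,
\end{equation}
where $\sigma$ runs over the segments of $\gamma$.

\subsection{The quantum trace}

Let $z_\gamma$ be the Bonahon--Wong quantum trace of $\gamma$, with vertical framing and with the state $-$ at any endpoints. We normalize it by a power of $q$ so that $X_{\hh_\gamma}$ has coefficient~1. Exchanging the heights of two endpoints with equal states only multiplies the trace by a power of $q$~\cite{BW,Le}. Hence $z_\gamma$ is well defined, and the traces of disjoint curves commute up to a power of $q$. They commute exactly if one of the curves is closed.

\begin{definition}
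A \emph{stacking} of $\gamma$ is a total order $\succ$ on the segments in each triangle, such that the two orders induced on the points of any internal edge agree. A \emph{state} is a set $S$ of vertices of $\gamma$ on internal edges such that $p\in S$ implies $p'\in S$ for every segment $p\to p'$.
\end{definition}

Put $\dd(S)=\sum_{p\in S}\ee_p$. For a segment $\sigma$ in $\Delta$, define a vector $\vv_\sigma(S)$ indexed by the sides of $\Delta$. Its entry on the side containing an endpoint $p$ of $\sigma$ is $\frac12$ if $p\in S$ and $-\frac12$ otherwise. Its third entry is zero. Given a stacking, put
\[
\wt(S)=\sum_\Delta\ \sum_{\sigma\succ\sigma'\text{ in }\Delta}\omega_\Delta(\vv_\sigma(S),\vv_{\sigma'}(S)).
\]

\begin{lemma}[\cite{BW}; see also \cite{CKKO}]
\label{lem:statesum}
For any stacking of $\gamma$,
\begin{equation}
\label{eqn:statesum}
z_\gamma=\sum_Sq^{\wt(S)-\wt(\emptyset)}X_{\dd(S)+\hh_\gamma}.
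\end{equation}
\end{lemma}

\begin{proof}
Place the segments in each triangle at constant heights, ordered by the stacking, and apply the state sum formula of~\cite{BW}. In the biangle around an edge, the strands do not cross and have the same height order on both sides. The biangle factors therefore only require the signs on the two sides to agree. Let $S$ be the set of points with sign $+$. A segment $p\to p'$ contributes zero if $p\in S$ and $p'\notin S$. Otherwise it contributes the Weyl-ordered monomial with exponent $\vv_\sigma(S)$. Multiplying these monomials in order of height gives $q^{\wt(S)}X_{\dd(S)+\hh_\gamma}$.
\end{proof}

Stackings exist; this is known for loops~\cite{CKKO,LW} and is part of Proposition~\ref{prop:curve} below. Reversing a stacking changes the sign of $\wt$, so $z_\gamma$ is bar-invariant. For a loop the unnormalized trace is independent of the heights, so the same argument gives $\wt(\emptyset)=0$ and no normalization is needed. The highest term of $z_\gamma$ is then $X_{-\hh_\gamma}$.

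\subsection{Laminations}

\begin{definition}
A \emph{lamination} $\ell$ is a finite set of disjoint, pairwise nonhomotopic curves with weights $k_\gamma\in\ZZ$, such that $k_\gamma>0$ for nonperipheral $\gamma$ and the vector $\hh=\sum k_\gamma\hh_\gamma$ lies in $\Gamma_T$.
\end{definition}

Define Chebyshev polynomials by $U_{-1}=0$, $U_0=1$, $U_{k}=zU_{k-1}-U_{k-2}$, and $P_k=U_k-U_{k-2}$ for $k\geq1$. Thus $P_k(y+y^{-1})=y^k+y^{-k}$.

\begin{definition}[\cite{AK,IK,MQ}]
\label{def:Iq}
The element $\II^q(\ell)$ is the product
\[
\prod_{\gamma\text{ peripheral}}X_{k_\gamma\hh_\gamma}\prod_{\text{other arcs}}z_\gamma^{k_\gamma}\prod_{\text{other loops}}P_{k_\gamma}(z_\gamma),
\]
\emph{normalized} by a power of $q$ so that its lowest term is $X_\hh$. The bangle and the band are defined in the same way, with $z^k$ and $U_k(z)$ in place of $P_k(z)$.
\end{definition}

The factors commute up to powers of $q$. Hence any normalized product of this kind is independent of the order and is bar-invariant. We label basis elements by their lowest terms, whereas~\cite{FG,A} use highest terms. The two labelings differ by a bijection of the set of laminations, which slides each endpoint past one marked point and negates the weights of peripheral loops. The vector $\hh$ has the same meaning as in~\cite{A}.

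\section{Modules associated to curves}
\label{sec:modules}

\subsection{String and band modules}

Let $W$ be the sum of the 3-cycles of $Q$ coming from triangles. By a \emph{module} we mean a finite-dimensional representation of $Q$ in which any two consecutive arrows of one of these 3-cycles compose to zero. It is \emph{internal} if its dimension vector lies in $\Gamma_T$. In the space of representations of $Q$ of a given dimension, the modules form the critical locus of $\Tr W$.

Let $L$ be a finite union of disjoint, pairwise nonhomotopic curves. A \emph{local system} $V$ on $L$ consists of a vector space $V_p$ for each vertex and an isomorphism $V_\sigma:V_p\to V_{p'}$ for each segment $\sigma:p\to p'$. Its rank may vary between components and may be zero.

\begin{definition}
The module $M(V)$ has the space $\bigoplus_{p\in j}V_p$ at an edge $j$. An arrow acts by the sum of the maps $V_\sigma$ over the segments in its corner. We put $\hh_V=-\frac12\udim M(V)$.
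\end{definition}

For an internal module $N$, let $N_\sigma$ be the action of the arrow of the corner containing $\sigma$. Consider the map
\[
\partial_N:C^0=\bigoplus_p\Hom(N_p,V_p)\longrightarrow C^1=\bigoplus_{\sigma:p\to p'}\Hom(N_p,V_{p'}),\qquad(\partial_Nf)_\sigma=V_\sigma f_p-f_{p'}N_\sigma.
\]
Orient each curve, and let $\epsilon_\sigma=\pm1$ according to whether $\sigma$ is directed along this orientation.

\begin{lemma}
\label{lem:complex}
The kernel of $\partial_N$ is $\Hom(N,M(V))$. Its cokernel is dual to $\Hom(M(V),N)$ under the pairing
\begin{equation}
\label{eqn:pairing}
(\nu,g)\longmapsto\sum_{\sigma:p\to p'}\epsilon_\sigma\Tr(\nu_pV_\sigma^{-1}g_\sigma).
\end{equation}
Moreover $\dim C^0-\dim C^1=\langle\udim N,\hh_V\rangle$.
\end{lemma}

\begin{proof}
An element $f\in C^0$ is a homomorphism if and only if $\partial_Nf=0$ and one further condition holds. Namely, if a segment $\sigma:p\to p'$ starts on a side of a triangle, and $a$ is the arrow of that triangle ending on this side, then $f_pN_a=0$. This follows from $f_p=V_\sigma^{-1}f_{p'}N_\sigma$ and $N_\sigma N_a=0$. In the same way, a homomorphism $M(V)\to N$ is just a family $\nu_p:V_p\to N_p$ with $N_\sigma\nu_p=\nu_{p'}V_\sigma$ for all segments.

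Any functional on $C^1$ has the form $g\mapsto\sum\epsilon_\sigma\Tr(b_\sigma V_\sigma^{-1}g_\sigma)$ with $b_\sigma:V_p\to N_p$. Its value on $\partial_Nf$ is
\[
\sum_{\sigma:p\to p'}\epsilon_\sigma\bigl(\Tr(b_\sigma f_p)-\Tr(N_\sigma b_\sigma V_\sigma^{-1}f_{p'})\bigr).
\]
Thus $\sigma$ assigns the map $b_\sigma$ to $p$ and the map $N_\sigma b_\sigma V_\sigma^{-1}$ to $p'$. The functional kills the image of $\partial_N$ exactly when the two maps assigned to each internal point agree, that is, when they define a homomorphism $\nu$. The last assertion is~\eqref{eqn:index}.
\end{proof}

The next lemma is a special case of the description of maps between string and band modules~\cite{Krause}. It is where we use that the curves do not cross.

\begin{lemma}
\label{lem:hom}
Let $V$ and $V'$ be local systems on $L$. Every homomorphism $\nu:M(V)\to M(V')$ with internal image is induced by a morphism of local systems that vanishes on all arcs.
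\end{lemma}

\begin{proof}
Consider the component $\nu_{r,p}:V_p\to V'_r$, where $p$ and $r$ lie on the same edge. It vanishes if this is a boundary edge. Follow the strands through $p$ and $r$ into an adjacent triangle. If they cut off the same corner, then $\nu_{r,p}$ and the component at the next pair of points determine each other by parallel transport. If they separate, and the segment at $p$ ends at $p$ while the segment at $r$ starts at $r$, then $\nu_{r,p}=0$. Indeed, $V_p$ then lies in the image of an arrow whose image in $M(V')$ has no component in $V'_r$.

Let $p\neq r$, and follow the two strands in both directions for as long as they are parallel. They cannot stay parallel forever. If they did, they would be closed, and their lifts to the universal cover would follow the same line in the dual tree. Since simple loops are primitive in the fundamental group, they would be homotopic components of $L$ or the same lift of one component. If they reach the boundary, then $\nu_{r,p}=0$. Otherwise they separate at both ends. As they do not cross, the strand through $p$ turns left at one end and right at the other, when each end is approached from the middle. One of these ends is of the type that forces $\nu_{r,p}=0$.

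The remaining components $\nu_{p,p}$ form a morphism of local systems which vanishes at the endpoints of arcs.
\end{proof}

If $\gamma\neq\gamma'$ are components of $L$ and $\gamma$ is closed, then the two lemmas, applied to local systems of rank one, give
\begin{equation}
\label{eqn:orth}
\langle\hh_\gamma,\hh_{\gamma'}\rangle=0.
\end{equation}

\subsection{Transverse submodules}

For $\dd\in\Gamma_T$ let $\Gr_\dd(M)$ be the projective variety of submodules of $M$ of dimension $\dd$, and let $\Gr(M)$ be the disjoint union of these varieties. Thus we only consider internal submodules.

\begin{definition}
The \emph{transverse locus} $\Gr^\circ_\dd(M)$ is the open set of $N\in\Gr_\dd(M)$ such that $\Hom(M/N,N)=0$.
\end{definition}

Let $\gamma$ be a loop and fix $\lambda\in\CC^*$. Write $M_k$ for the module of the local system on $\gamma$ whose holonomy is a Jordan block of size $k$ and eigenvalue $\lambda$. We have $0=M_0\subset M_1\subset\dots\subset M_k$ and $M_k/M_i\cong M_{k-i}$. By Lemma~\ref{lem:hom}, $\End(M_k)=\CC[n]/(n^k)$, where $n^i$ has kernel $M_i$ and image $M_{k-i}$. Hence $N$ fails to be transverse exactly when $M_1\subseteq N\subseteq M_{k-1}$. This gives the decomposition $\Gr^\circ_\dd(M_k)=G^+_\dd\sqcup G^-_\dd$ of Section~\ref{sec:introspaces}.

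On the other hand, suppose each holonomy of $V$ has distinct eigenvalues. Then every $N\in\Gr(M(V))$ is transverse, because a map $M(V)/N\to N$ gives an endomorphism of square zero.

\begin{remark}
\label{rem:ext}
In the arXiv version of~\cite{A}, transversality is defined by $\Ext^1_{\CC Q}(N,M/N)=0$, following Dupont's definition for affine quivers~\cite{Dupont}. On a general surface this condition is too strong. Take a torus with one boundary component and one marked point, and let $\gamma$ be parallel to the boundary. Then $M_1$ has dimension~2 at each of the four internal edges. Each of them is a side of a triangle with three internal sides, so it is the source of an arrow to another internal edge. Hence $E(\ee_j,\udim M_1-\ee_j)\leq-1$, and no simple submodule satisfies the condition. Yet $z_\gamma$ contains $X_{\ee_p+\hh_\gamma}$ for every sink $p$.
\end{remark}

\section{Vanishing cycles on quiver Grassmannians}
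\label{sec:vanishing}

\subsection{The coefficient complex}

For a regular function $f$, let $\phi_f$ be the vanishing cycle functor, normalized to preserve perverse sheaves. Thus $\phi_0$ is the identity. All functors are derived. We use the following facts.
\begin{enumerate}
\item[(V1)] The functor $\phi_f$ commutes with smooth pullback, proper pushforward and Verdier duality. On a smooth variety, $\phi_f\QQ$ is supported on the critical locus of $f$.
\item[(V2)] On $f^{-1}(0)\times g^{-1}(0)$ we have $\phi_{f+g}\QQ\cong\phi_f\QQ\boxtimes\phi_g\QQ$~\cite{Massey}.
\item[(V3)] Let $\cR=\bigoplus_n\cR^n$ be a graded vector bundle over a variety, and let $f$ be a function on $\cR$ invariant under the corresponding action of $\CC^*$. For the projection $\pi:\cR^{\leq0}\to\cR^0$ we have
\[
\pi_!\bigl((\phi_f\QQ)|_{\cR^{\leq0}}\bigr)\cong\phi_{f|\cR^0}\QQ\,[-2\rk\cR^{<0}].
\]
This expresses the fact that hyperbolic localization commutes with vanishing cycles~\cite{Richarz,Descombes}.
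\end{enumerate}
These statements hold for monodromic mixed Hodge modules~\cite{Saito,Descombes}. There every shift $[-2r]$ below is accompanied by a Tate twist $(-r)$, which we omit from the notation.

Let $\cN$ be a family of internal modules over a variety $Y$. The module structure is a section $\rho$ of the vector bundle $\cR=\bigoplus_{a:j\to j'}\Hom(\cN_j,\cN_{j'})$, and $\Tr W$ is a function on $\cR$.

\begin{definition}
We put $\Phi_\cN=\rho^*\phi_{\Tr W}\QQ_\cR$. For the tautological family on a quiver Grassmannian we write simply $\Phi$.
\end{definition}

Locally on $Y$, the pair $(\cR,\Tr W)$ is the product of $Y$ with a fixed vector space and function. Hence $\Phi_\cN$ commutes with any base change in $Y$, and $\phi_{\Tr W}\QQ_\cR$ is supported on the locus of module structures.

\begin{definition}
Let $Y\subseteq\Gr(M(V))$ be locally closed, with parts $Y_\dd\subseteq\Gr_\dd(M(V))$. Put $D(\dd)=\langle\dd,\hh_V\rangle-E(\dd,\dd)$ and
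\[
[Y]=\sum_{\dd,i}\dim H_c^{i+D(\dd)}(Y_\dd,\Phi)\cdot q^iX_{\dd+\hh_V}.
\]
We call $Y$ \emph{even} if $H_c^m(Y_\dd,\Phi)$ vanishes for odd $m$ and is a sum of copies of $\QQ(-m/2)$ for even $m$.
\end{definition}

Suppose $Y$ has a filtration by closed subsets with even differences. The long exact sequences then show that $Y$ is even and that $[Y]$ is the sum of the classes of the differences. All partitions used below are defined by the dimensions of the intersections of $N$ with fixed subspaces. By semicontinuity, they come from such filtrations.

\subsection{Filtrations and coverings}

Let $\hat\Sigma\to\Sigma$ be a covering with deck group $\ZZ=\langle\tau\rangle$, possibly disconnected. We order the lifts of an edge or triangle by declaring that $\tau$ moves up. The group acts on vectors and modules by transport of structure. Given a local system $V$ on a union of curves in $\Sigma$, we define a local system $\hat V$ in $\hat\Sigma$ in two situations.
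\begin{enumerate}
\item[(a)] $V$ has rank one on a single curve $\gamma$, and $\hat V$ is its pullback to a lift $\hat\gamma$ mapping bijectively to $\gamma$.
\item[(b)] $\hat\Sigma=\Sigma\times\ZZ$, and $\hat V$ consists of a local subsystem $V_0\subseteq V$ on sheet~0 and the quotient $V_1=V/V_0$ on sheet~1.
\end{enumerate}
Put $M=M(V)$, $\hat M=M(\hat V)$ and $\hat\hh=\hh_{\hat V}$. In both cases $M_j$ has an increasing filtration indexed by the lifts of $j$, whose graded pieces are the spaces of $\hat M$. A submodule $N\subseteq M$ therefore has an associated graded submodule $\gr N\subseteq\hat M$. For a vector $\vv$ on $\hat\Sigma$, put
\[
\sh(\vv)=\sum_{n>0}\langle\vv,\tau^n\vv\rangle.
\]

\begin{lemma}
\label{lem:localization}
Let $\hat Y\subseteq\Gr_{\hat\dd}(\hat M)$ be locally closed and even. Assume that $\Hom(\tau^n\hat M,\hat N)=0$ for all $n>0$ and all $\hat N\in\hat Y$. Then $Y=\gr^{-1}(\hat Y)$ is even. If $[\hat Y]=c(q)X_{\hat\dd+\hat\hh}$ and $\dd$ is the image of $\hat\dd$, then
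\[
[Y]=q^{\sh(\hat\dd+\hat\hh)-\sh(\hat\hh)}\,c(q)\,X_{\dd+\hh_V}.
\]
\end{lemma}

\begin{proof}
Let $\hat\cN$ be the tautological family on $\hat Y$, and let $\cN_j$ be the direct sum of its components at the lifts of $j$. In case (b), choose linear splittings of the filtrations of the spaces $V_p$. Over $\hat Y$ we have the bundle $\cR$, the bundle $\cE=\bigoplus_j\End(\cN_j)$, and the bundles $\cC^0$, $\cC^1$ of Lemma~\ref{lem:complex}. All four are graded. The part of degree $-n$ consists of the maps that lower the sheet by $n$; equivalently, of maps on $\hat\Sigma$ from $\hat\cN$ to $\tau^n\hat\cN$ or to $\tau^n\hat V$. The module structure of $\hat\cN$ and its inclusion in $\hat M$ are sections $\rho_0$ of $\cR$ and $f_0$ of $\cC^0$, both of degree zero.

Let $A\subseteq\rho_0+\cR^{<0}$ be the locus of module structures. It carries a tautological family of modules. The function $\Tr W$ has degree zero, and its restriction to $\cR^0$ is the corresponding function for $\hat\Sigma$. By (V3),
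\[
H_c^*(A,\Phi)\cong H_c^*(\hat Y,\Phi)[-2\rk\cR^{<0}].
\]

Let $B$ be the variety of pairs $(\rho,f)$ with $\rho\in A$, $f\in f_0+\cC^{0,<0}$ and $\partial_\rho f=0$. The map $\partial_\rho$ does not increase degrees, and $\partial_\rho f_0\in\cC^{1,<0}$. Its leading part in degree $-n$ is the map $\partial_{\hat N}$ for the local system $\tau^n\hat V$. For $n>0$ this is surjective, by Lemma~\ref{lem:complex} and the hypothesis. Hence $\partial_\rho:\cC^{0,<0}\to\cC^{1,<0}$ is surjective, and $B\to A$ is an affine bundle of rank $\rk\cC^{0,<0}-\rk\cC^{1,<0}$.

Taking the image of $f$ defines a map $B\to Y$. Its fiber over $N$ is the set of splittings of the filtrations of the spaces $N_j$. So this map is locally trivial, with fiber an affine space of dimension $\rk\cE^{<0}$. The families of modules on $A$ and on $Y$ become isomorphic on $B$ by means of $f$. We conclude that $H_c^*(Y,\Phi)\cong H_c^*(\hat Y,\Phi)[-2r]$, where
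\[
r=\sum_{n>0}b_n,\qquad b_n=\langle\hat\dd,\tau^n\hat\hh\rangle-E(\hat\dd,\tau^n\hat\dd).
\]
Finally, $D(\dd)=\sum_{n\in\ZZ}b_n$ and $D(\hat\dd)=b_0$. The required power of $q$ is therefore
\[
2r+D(\hat\dd)-D(\dd)=\sum_{n>0}(b_n-b_{-n})=\sum_{n>0}\bigl(\langle\hat\dd,\tau^n\hat\dd\rangle+\langle\hat\dd,\tau^n\hat\hh\rangle+\langle\hat\hh,\tau^n\hat\dd\rangle\bigr),
\]
which equals $\sh(\hat\dd+\hat\hh)-\sh(\hat\hh)$.
\end{proof}

\begin{lemma}
\label{lem:product}
In situation (b), let $Y_i\subseteq\Gr_{\dd_i}(M(V_i))$ be even for $i=0,1$. Assume that $\Hom(M(V_0),N_1)=0$ for all $N_1\in Y_1$. Then $\gr^{-1}(Y_0\times Y_1)$ is even, with class $q^{-\langle\hh_{V_1},\hh_{V_0}\rangle}[Y_1][Y_0]$.
\end{lemma}

\begin{proof}
By (V2) and the K\"unneth formula, the cohomology of $Y_0\times Y_1$ is the tensor product of the cohomologies of the factors. If $\vv$ has components $\vv_0$ and $\vv_1$ on sheets~0 and~1, then $\sh(\vv)=\langle\vv_1,\vv_0\rangle$. Now apply Lemma~\ref{lem:localization}.
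\end{proof}

\subsection{Curves of weight one}

\begin{proposition}
\label{prop:curve}
Let $V$ have rank one on a curve $\gamma$. Then $\Gr(M(V))$ is even, and $\gamma$ has a stacking for which $[\Gr(M(V))]$ is the right hand side of~\eqref{eqn:statesum}. In particular, $[\Gr(M(V))]=z_\gamma$.
\end{proposition}

\begin{proof}
We prove the first statement for all triangulated surfaces. We use induction on the number of segments of $\gamma$ minus the number of triangles that $\gamma$ meets.

Suppose this number is zero. Then $\gamma$ meets each edge at most once and meets at most two sides of each triangle. Hence $\Tr W=0$ and $\Phi=\QQ$. The internal submodules correspond to the states $S$, and they have distinct dimension vectors. Let $m$ be the number of segments starting in $S$. By~\eqref{eqn:index}, both $\langle\dd(S),\hh_\gamma\rangle$ and $E(\dd(S),\dd(S))$ equal $|S|-m$, so $D(\dd(S))=0$. For the unique stacking we also have $\wt(S)=0$, as required.

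Now suppose that $\gamma$ meets some triangle twice. Let $G$ be the subgraph of the dual graph traversed by $\gamma$. The path of $\gamma$ in $G$ does not backtrack. If $\gamma$ is an arc, it follows that $G$ is not a tree. If $\gamma$ is a loop, then $G$ has no leaves, and $G$ is not a cycle because $\gamma$ is primitive. In that case $b_1(G)\geq2$. So there is a nonzero class in $H^1(G,\ZZ)$ which vanishes on $\gamma$ if $\gamma$ is closed. Extend it to the whole dual graph, and let $\hat\Sigma$ be the corresponding covering. Then $\gamma$ lifts to a curve $\hat\gamma$ as in (a). This lift meets more triangles than $\gamma$, since otherwise it would define a section of the covering over $G$. The induction hypothesis therefore applies to $\hat\gamma$.

A homomorphism $\tau^n\hat M\to\hat N\subseteq\hat M$ with $n>0$ gives an endomorphism of $M$ with internal image whose components $\nu_{p,p}$ all vanish. It is zero by Lemma~\ref{lem:hom}. Hence Lemma~\ref{lem:localization} applies to every $\Gr_{\hat\dd}(\hat M)$.

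Order the segments of $\gamma$ in each triangle first by the sheets containing their lifts, and then by the stacking of $\hat\gamma$. This is a stacking of $\gamma$. The two curves have the same states. The restriction of $\hat\dd(S)+\hat\hh$ to a triangle of $\hat\Sigma$ is the sum of the $\vv_\sigma(S)$ over the segments in that triangle, so
\[
\wt_\gamma(S)=\wt_{\hat\gamma}(S)+\sh(\hat\dd(S)+\hat\hh).
\]
Summing the conclusion of Lemma~\ref{lem:localization} over $\hat\dd$ completes the induction.
\end{proof}

\subsection{Loops of higher weight}

Fix a loop $\gamma$. Put $\delta=\udim M_1=-2\hh_\gamma$ and $x=X_{\hh_\gamma}$. Write $z=z_\gamma=\sum_\ee z_\ee$, where $z_\ee=[\Gr_\ee(M_1)]$. Then $z_0=x$ and $z_\delta=x^{-1}$. We first show that extending a family by $M_1$ only shifts its cohomology.

\begin{lemma}
\label{lem:stabilization}
Let $0\to\cN'\to\cN\to M_1\otimes\mathcal O_Y\to0$ be an exact sequence of families of internal modules, where $\cN'$ and $\cN$ have dimensions $\dd'$ and $\dd$. Then $E(\dd',\dd')-E(\dd,\dd)=2r$ for an integer $r$, and $H_c^*(Y,\Phi_\cN)\cong H_c^*(Y,\Phi_{\cN'})[-2r]$.
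\end{lemma}

\begin{proof}
After replacing $Y$ by an affine bundle over it, we may choose for every segment $\sigma:p\to p'$ a lift to $\cN_p$ of a basis vector of $V_p$. The restriction of $\cN$ to each triangle is then the direct sum of the restriction of $\cN'$ and one summand $\CC\xrightarrow{1}\CC$ for each segment. Since $\cR$ and $\Tr W$ are sums over triangles, we may remove these summands one at a time.

Let the triangle have arrows $a:1\to2$, $b:2\to3$, $c:3\to1$, and let the summand lie at $a$. On a neighborhood of the section $\rho$ we can write
\[
a=\begin{pmatrix}a_0&u\\v&g\end{pmatrix}=\begin{pmatrix}1&u\\0&g\end{pmatrix}\begin{pmatrix}a'&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\g^{-1}v&1\end{pmatrix},\qquad a'=a_0-ug^{-1}v.
\]
The outer factors are the identity along $\rho$. Absorbing them into $b$ and $c$ turns $\Tr(cba)$ into $\Tr(c'b'a')+c''b''$. Here $b''$ is a vector in the space at side~3, and $c''$ is a covector. By (V1) and (V3), removing the summand changes $\Phi$ by the shift $[-2d_3]$, where $d_3$ is the current dimension at side~3. On the other hand, $-E(\dd,\dd)$ is the sum over all triangles of
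\[
d_3(d_1+d_2)-\tfrac12(d_1-d_2)^2-\tfrac12d_3^2,
\]
and removing the summand decreases this expression by $2d_3$.
\end{proof}

For dimension vectors $\ee^1,\dots,\ee^k$, let $Y(\ee^1,\dots,\ee^k)$ be the set of submodules $N\subseteq M_k$ with $\udim(N\cap M_i)=\ee^1+\dots+\ee^i$ for all $i$.

\begin{lemma}
\label{lem:cells}
If $(\ee^i,\ee^{i+1})=(0,\delta)$ for some $i$, then $Y(\ee^1,\dots,\ee^k)$ is empty. Otherwise it is even, with class $z_{\ee^k}\cdots z_{\ee^1}$.
\end{lemma}

\begin{proof}
In the first case, the image of $N\cap M_{i+1}$ in $M_{i+1}/M_{i-1}\cong M_2$ would be a complement to $M_1$. This is impossible because $\End(M_2)$ is local.

In the second case we use induction on $k$, starting from Proposition~\ref{prop:curve}. Write $Y=Y(\ee^1,\dots,\ee^k)$ and $Y'=Y(\ee^1,\dots,\ee^{k-1})$, and let $\dd$ and $\dd'$ be the dimensions of their submodules. By Lemma~\ref{lem:hom}, every nonzero map $M_{k-1}\to M_1$ is surjective with kernel $M_{k-2}$. If $\ee^k\neq\delta$, then Lemma~\ref{lem:product} therefore applies to $M_{k-1}\subset M_k$ and gives the result.

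Suppose $\ee^k=\delta$, so that $\ee^{k-1}\neq0$. The fiber of $Y\to Y'$ over $N'$ is the set of splittings of
\[
0\to K\to M_k/N'\to M_1\to0,\qquad K=M_{k-1}/N'.
\]
Since $N'\not\subseteq M_{k-2}$, we have $\Hom(K,M_1)=0$. Apply the snake lemma to the maps $\partial$ for these three modules and the local system of $M_1$. By Lemma~\ref{lem:complex}, we obtain an exact sequence
\[
\Hom(M_1,M_k/N')\to\Hom(M_1,M_1)\to\Hom(K,M_1)^*=0.
\]
So splittings exist. They form a torsor under $\Hom(M_1,K)$, which has the constant dimension
\[
m=-\langle\udim K,\hh_\gamma\rangle=\langle\dd',\hh_\gamma\rangle=\langle\dd,\hh_\gamma\rangle.
\]
Hence $Y\to Y'$ is an affine bundle of rank $m$, and $Y$ is even by Lemma~\ref{lem:stabilization}. The normalizing shifts for $Y$ and $Y'$ are $km-E(\dd,\dd)$ and $(k-1)m-E(\dd',\dd')$. So the coefficient of $[Y]$ is $q^{2m-m}=q^m$ times that of $[Y']$. Since $x^{-1}X_{\dd'+(k-1)\hh_\gamma}=q^mX_{\dd+k\hh_\gamma}$, we get $[Y]=x^{-1}[Y']$.
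\end{proof}

\begin{proposition}
\label{prop:loop}
The variety $\Gr(M_k)$ is even, with class $U_k(z)$. The space $\cH^{T,k\gamma}$ defined by~\eqref{eqn:Hloop}, with $\hh=k\hh_\gamma$, has graded dimension $P_k(z)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}, $\Gr(M_k)$ is even, and its class $u_k$ is the sum of all words of length $k$ in the $z_\ee$ that do not contain $z_\delta z_0$. Since $z_\delta z_0=1$, we have $zu_{k-1}=u_k+u_{k-2}$. Hence $u_k=U_k(z)$.

The set $G^+$ is defined by $\ee^k\neq0$. So the first summand in~\eqref{eqn:Hloop} has graded dimension
\begin{equation}
\label{eqn:plus}
u_k-xu_{k-1}.
\end{equation}
The set $G^-$ is the open subset of $\Gr(M_{k-1})$ defined by $\ee^1\neq\delta$ (a point if $k=1$). As a subset of $\Gr(M_{k-1})$, it has class $u_{k-1}-u_{k-2}x^{-1}$.

Fix $\dd$, and put $m=\langle\dd,\hh_\gamma\rangle$ and $D'=(k-1)m-E(\dd,\dd)$. We claim that $\Phi[D']$ is Verdier self-dual on $G^-_\dd$. For $N\in G^-_\dd$ we have $\Hom(M_{k-1},N)=0$, because the image of any nonzero endomorphism of $M_{k-1}$ contains $M_1$. So $\partial_N$ is surjective. The bundle of bases of the tautological family on $G^-_\dd$ is an open subset of the variety of pairs $(\rho,f)$, where $\rho$ is a module structure on $\CC^\dd$ and $\partial_\rho f=0$. It is therefore smooth of relative dimension $(k-1)m$ over the variety of module structures. By (V1), the pullback of $\Phi[D']$ to this bundle, shifted by the dimension of $GL_\dd=\prod_jGL_{d_j}$, is a self-dual perverse sheaf. Pullback along a $GL_\dd$-torsor is fully faithful on perverse sheaves, and the claim follows.

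By the claim, passing from $H_c^*$ to $H^*$ on $G^-$ applies the bar involution to its class. The result is $u_{k-1}-x^{-1}u_{k-2}$. To pass from the normalization for $M_{k-1}$ to that for $M_k$, we must replace $X_{\dd+(k-1)\hh_\gamma}$ by $q^{-m}X_{\dd+k\hh_\gamma}$. This is left multiplication by $x$. So the second summand in~\eqref{eqn:Hloop} has graded dimension $xu_{k-1}-u_{k-2}$. Adding~\eqref{eqn:plus} gives $u_k-u_{k-2}=P_k(z)$.
\end{proof}

\subsection{Categorification of the quantum basis}

We call a local system \emph{regular} if the holonomy around each loop has one Jordan block for each of its eigenvalues.

\begin{proposition}
\label{prop:regular}
If $V$ is regular, then $\Gr(M(V))$ is even. Its class is the normalized product of a factor $z_\gamma^{k}$ for each arc $\gamma$ on which $V$ has rank $k$, and a factor $U_k(z_\gamma)$ for each Jordan block of size $k$ on a loop $\gamma$.
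\end{proposition}

\begin{proof}
Decompose $V$ into Jordan blocks on loops and local systems of rank one on arcs. By Lemma~\ref{lem:hom}, there are no nonzero maps with internal image between the modules of different summands. Apply Lemma~\ref{lem:product} repeatedly, together with Propositions~\ref{prop:curve} and~\ref{prop:loop}.
\end{proof}

Now let $\ell$ be a lamination. Let $\gamma_1,\dots,\gamma_s$ be its nonperipheral loops of weight at least two, with weights $k_1,\dots,k_s$. Let $\ell_0$ consist of the remaining weighted curves. The vectors $\hh$ of these pieces may be half-integral, but~\eqref{eqn:H0} and~\eqref{eqn:Hloop} still make sense.

\begin{definition}
\label{def:H}
We put
\[
\cH^{T,\ell}=\cH^{T,\ell_0}\otimes\cH^{T,k_1\gamma_1}\otimes\dots\otimes\cH^{T,k_s\gamma_s},
\]
where the tensor product of elements of degrees $(\uu,i)$ and $(\vv,j)$ has degree $(\uu+\vv,\,i+j+\langle\uu,\vv\rangle)$.
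\end{definition}

By~\eqref{eqn:index} and~\eqref{eqn:orth}, this space is graded by $\Gamma_T\times\ZZ$. We can now prove Theorem~\ref{thm:intro1}.

\begin{theorem}
For every lamination $\ell$, we have $\II^q(\ell)=\sum_{\dd,i}\dim\cH^{T,\ell}_{\dd,i}\cdot q^iX_\dd$.
\end{theorem}

\begin{proof}
If $\gamma$ is peripheral, then $\langle\dd,\hh_\gamma\rangle=0$ for all $\dd\in\Gamma_T$, by~\eqref{eqn:index}. Such a curve does not affect $D(\dd)$, and its only effect on a normalized product is to add $k_\gamma\hh_\gamma$ to all exponents. Quiver Grassmannians are compact, so Proposition~\ref{prop:regular} shows that the graded dimension of $\cH^{T,\ell_0}$ is the normalized product of the factors in Definition~\ref{def:Iq} belonging to $\ell_0$. By Proposition~\ref{prop:loop}, the other tensor factors have graded dimensions $P_{k_i}(z_{\gamma_i})$. Graded dimension takes our tensor product to the product in the quantum torus. By~\eqref{eqn:orth}, this product is already normalized.
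\end{proof}

\section{Framed quivers with potential}
\label{sec:framed}

Throughout this section, $L$ is the union of the nonperipheral curves of a lamination $\ell$, and $V$ is a local system of rank $k_\gamma$ on each component $\gamma$. As in the last proof, the peripheral curves only translate the exponents from $\hh_V$ to $\hh$.

\subsection{Construction of the potential}
\label{sec:potential}

Delete the boundary edges from $Q$ and add a vertex $\infty$. For each sink $p$ of $L$, add $\dim V_p$ arrows from the edge of $p$ to $\infty$. For each source $p$, add $\dim V_p$ arrows in the opposite direction. No edge contains both a sink and a source, since the two strands would have to cross. By~\eqref{eqn:index}, we have obtained the framed quiver $\widetilde Q$ of the introduction.

A representation of $\widetilde Q$ of dimension $(\dd,1)$ is a triple $(\rho,f,\beta)$. Here $\rho$ is a representation of $Q$ on $\CC^\dd$, and we have maps $f_p:\CC^{d_p}\to V_p$ for the sinks and $\beta_p:V_p\to\CC^{d_p}$ for the sources. From each source $p$ there are two maximal directed paths $w_\pm$ in $L$. Each ends at a point $p_\pm$ which is a sink or lies on the boundary. Put
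\[
F_p(\rho,f)=V_{w_+}^{-1}f_{p_+}\rho_{w_+}-V_{w_-}^{-1}f_{p_-}\rho_{w_-},
\]
where a term is omitted if $p_\pm$ lies on the boundary.

\begin{definition}
The potential $\widetilde W$ on $\widetilde Q$ is
\[
\widetilde W=W+\sum_{p\text{ source}}\beta_pF_p.
\]
\end{definition}

Exchanging $w_+$ and $w_-$ amounts to changing the sign of $\beta_p$. The map $F=(F_p)$ is a reduced form of $\partial$. Indeed, choose an outgoing segment at each internal point that is not a sink. The corresponding components of the equation $\partial_\rho f=0$ determine all the $f_p$ from those at the sinks, because $L$ has no directed cycles. After this elimination, the remaining components are the $F_p$, up to invertible factors.

For the stability condition of~\cite{A}, the central charge of $\infty$ is very large and has the smallest phase. A representation is then stable if and only if each nonzero subrepresentation is nonzero at $\infty$. Equivalently, no nonzero subrepresentation of $\rho$ is killed by $f$. The group $GL_\dd$ acts freely on stable triples, with smooth quotient $\mathcal S_\dd$~\cite{King}. The variety $\Mst_\dd\subseteq\mathcal S_\dd$ consists of the nilpotent representations that satisfy the Jacobian relations of $\widetilde W$.

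\begin{proposition}
\label{prop:moduli}
There is an isomorphism $\Mst_\dd\cong\Gr_\dd(M(V))$.
\end{proposition}

\begin{proof}
In a stable representation, any nonzero vector is sent by some path to a nonzero vector at $\infty$. If $\beta\neq0$, then some cycle at $\infty$ acts by a nonzero scalar, and the representation is not nilpotent. So $\beta=0$ on $\Mst_\dd$. The Jacobian relations then say that $\rho$ is a module and that $F(\rho,f)=0$. By Lemma~\ref{lem:complex}, this means that $f$ extends to a homomorphism from $\rho$ to $M(V)$. Stability says that this homomorphism is injective. Conversely, every submodule gives such a triple, which is nilpotent because $L$ has no directed cycles. Both constructions work in families.
\end{proof}

\subsection{Comparison of vanishing cycles}

We will also let the holonomies vary. Let $\cB$ be the variety of tuples of monic polynomials with nonzero constant term, one of degree $k_\gamma$ for each loop $\gamma$ of $L$. For $b\in\cB$, let $V_b$ be the local system which has the corresponding companion matrix on one segment of each loop and the identity on all other segments. Each $V_b$ is regular.

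\begin{lemma}
\label{lem:transversality}
Let $A$ be either the space of pairs $(\rho,f)$ for a fixed $V$, or the space of triples $(\rho,f,b)$. Regard $F$ as a map from $A$ to a vector space $C$, and let $Z=F^{-1}(0)$. Consider a point of $Z$ that represents a submodule $N$, and in the first case assume that $N$ is transverse. Near this point $Z$ is smooth, and there is an analytic isomorphism $A\cong Z\times C$ under which $F$ is the second projection and $\Tr W$ is pulled back from $Z$.
\end{lemma}

\begin{proof}
The function $\Tr W$ is preserved by translations of $f$ and of $b$. It is also preserved by the group that changes bases independently at each side of each triangle. This group has two factors $GL_{d_j}$ for each internal edge $j$, and we let it act on $\rho$ only. It suffices to show that the derivative of $F$ along all these motions is surjective. Indeed, we can then choose a subspace of infinitesimal motions that maps isomorphically to $C$, and exponentiate it. This gives a local retraction $A\to Z$ preserving $\Tr W$, which together with $F$ is the required isomorphism.

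By the elimination described above, we may replace $F$ by $\partial$, with all the $f_p$ as variables. A functional that kills the derivatives in the directions of $f$ is given by~\eqref{eqn:pairing} for some $\nu:M(V)\to N$. By Lemma~\ref{lem:hom}, $f\nu$ is an endomorphism of $V$ vanishing on arcs. We must show that $\nu=0$ if the functional also kills the other derivatives.

In the first case, let $\xi\in\End(N_j)$ act at one side of the edge $j$. Pairing the resulting derivative with $\nu$ gives $\sum_{p\in j}\pm\Tr(\xi\nu_pf_p)$, where the sign records the direction in which the curve crosses $j$. Hence $\sum_{p\in j}\pm\nu_pf_p=0$. Since $f_r\nu_p=0$ for $r\neq p$, we obtain $f_r\nu_rf_r=0$ for all $r$. Thus $f\nu f=0$, so $\nu$ factors through $M(V)/N$. Transversality gives $\nu=0$.

In the second case, vary the companion matrix $\mu$ on a segment starting at $p$. The pairing is $\pm\Tr(f_p\nu_p\mu^{-1}\dot\mu)$. The matrix $f_p\nu_p\mu^{-1}$ commutes with $\mu$, so it is a polynomial in $\mu$ of degree less than $k_\gamma$. The functions $\Tr\mu,\dots,\Tr\mu^{k_\gamma}$ are coordinates on the space of companion matrices, so this polynomial is zero. Hence $f\nu=0$, and so $\nu=0$.
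\end{proof}

Together with Proposition~\ref{prop:moduli}, the next result gives Theorem~\ref{thm:intro2}.

\begin{theorem}
\label{thm:comparison}
On $\Gr^\circ_\dd(M(V))$ we have $\mathcal P\cong\Phi[D(\dd)]$.
\end{theorem}

\begin{proof}
Put $c=\dim C$. By~\eqref{eqn:index}, $\dim\mathcal S_\dd=D(\dd)+2c$. On $A\times C^*$ we have $\Tr\widetilde W=\Tr W+\beta(F)$. Let $\iota$ be the inclusion of $Z\times\{0\}$. Restricting to $Z\times C^*$ and applying $\iota^!$ gives the first of the following morphisms, and restricting from $A$ to $Z$ gives the second:
\[
\iota^!\phi_{\Tr\widetilde W}\QQ_{A\times C^*}\longrightarrow\phi_{\Tr W}\QQ_Z[-2c]\longleftarrow(\phi_{\Tr W}\QQ_A)|_Z[-2c].
\]
In the coordinates of Lemma~\ref{lem:transversality}, $\Tr\widetilde W$ is the sum of a function on $Z$ and the nondegenerate pairing on $C\times C^*$. So near the transverse locus its vanishing cycles are supported on $Z\times\{0\}$, and both morphisms are isomorphisms. All three complexes are shifted perverse sheaves there. The isomorphisms therefore descend to the quotient by $GL_\dd$.
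\end{proof}

\subsection{Hard Lefschetz and monodromy}

Fix $\dd$, and put $D=D(\dd)$ and $n=\dim\cB$. Let $\pi:\mathcal G\to\cB$ be the projective family with fibers $\Gr_\dd(M(V_b))$. Let $\eta$ be the first Chern class of $\bigotimes_j\det\cN_j^*$. Write $\mathcal K_i=R^{i+D}\pi_*\Phi$, so that the stalk of $\mathcal K_i$ at $b$ is $H^{i+D}(\Gr_\dd(M(V_b)),\Phi)$. Let $\jmath:\cB^\circ\to\cB$ be the inclusion of the locus where each polynomial has distinct roots.

\begin{proposition}
\label{prop:lefschetz}
For $i\geq0$, the map $\eta^i:\mathcal K_{-i}\to\mathcal K_i$ is an isomorphism. For all $i$, the complex $\mathcal K_i[n]$ is perverse and is the intermediate extension of its restriction to $\cB^\circ$.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the quotient by $GL_\dd$ of the variety of stable $(\rho,f,b)$ with $F=0$. Let $R$ be the affine quotient of the space of all $\rho$ by $GL_\dd$. The map $\Pi:\mathcal Z\to\cB\times R$ is projective, and $\eta$ is relatively ample~\cite{King}. The function $\Tr W$ factors through $\Pi$.

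By Lemma~\ref{lem:transversality}, near the closed subvariety $\mathcal G$ the variety $\mathcal Z$ is smooth of dimension $D+n$. There the critical locus of $\Tr W$ is $\mathcal G$, and its complex of vanishing cycles is $\Phi$. Hence $\Phi[D+n]$ is a self-dual direct summand of $\phi_{\Tr W}\mathrm{IC}_{\mathcal Z}$, where $\mathrm{IC}_{\mathcal Z}$ is the sum of the intersection complexes of the components of $\mathcal Z$.

We now argue as in~\cite{Davison}. The relative hard Lefschetz theorem~\cite{BBD} holds for $\Pi_*\mathrm{IC}_{\mathcal Z}$. It is preserved by the perverse exact functor $\phi_{\Tr W}$, which commutes with $\Pi_*$ and with $\eta$. It also passes to the summand $\Phi[D+n]$. All submodules are nilpotent, so $\Pi$ maps $\mathcal G$ into $\cB\times\{0\}$. Thus the perverse cohomology sheaves $K_i$ of $\pi_*\Phi[D+n]$ satisfy $\eta^i:K_{-i}\cong K_i$. They are therefore self-dual, and Deligne's criterion~\cite{Deligne} gives $\pi_*\Phi[D+n]\cong\bigoplus_iK_i[-i]$.

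Fix $b\in\cB$ and put $p_i(q)=\sum_m\dim H^{m-n}(K_i)_b\,q^m$. Since $K_i$ is perverse, $p_i$ is a polynomial in $q$. Its coefficients are nonnegative, and $p_i=p_{-i}$. The sum $\sum_iq^ip_i(q)$ is a coefficient of $[\Gr(M(V_b))]$. By Proposition~\ref{prop:regular}, it is invariant under $q\mapsto q^{-1}$. Its derivative at $q=1$, which equals $\sum_ip_i'(1)$, must therefore vanish. So every $p_i$ is constant. This shows that $K_i=\mathcal K_i[n]$ and proves the first assertion.

The restriction of $K_i$ to $\cB\setminus\cB^\circ$ is concentrated in degree $-n$, so it lies in negative perverse degrees. By self-duality, the exceptional restriction lies in positive perverse degrees. These two properties characterize the intermediate extension.
\end{proof}

Ordering the roots gives a covering $\cB^{\mathrm{ord}}\to\cB^\circ$ with group $\mathfrak S$.

\begin{lemma}
\label{lem:monodromy}
The pullback of $\mathcal K_i$ to $\cB^{\mathrm{ord}}$ is a constant sheaf.
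\end{lemma}

\begin{proof}
Over $\cB^{\mathrm{ord}}$, the family $V_b$ is a direct sum of families of local systems of rank one. The proofs of Lemmas~\ref{lem:localization} and~\ref{lem:product} use only affine bundles, (V2) and (V3). So they apply to families, with $H_c^*$ replaced by the direct image with compact supports to $\cB^{\mathrm{ord}}$. The coverings in Proposition~\ref{prop:curve} do not depend on the holonomy, and its base case gives constant sheaves. It follows that the pullback of $\mathcal K_i$ is an iterated extension of constant sheaves. It is thus a local system with unipotent monodromy.

This local system underlies a mixed Hodge module. By Proposition~\ref{prop:regular}, its fibers are pure of a single Hodge type $(r,r)$. It is therefore a polarizable variation of Hodge structure of that type, and its monodromy preserves a definite quadratic form. A unipotent orthogonal transformation is the identity.
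\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
For $b\in\cB^\circ$ all submodules are transverse. So Theorem~\ref{thm:comparison} identifies $\cV_{\dd+\hh,i}$ with the stalk of $\mathcal K_i$ at $b$, up to a Tate twist. Part~1 follows from Propositions~\ref{prop:regular} and~\ref{prop:lefschetz}. Part~2 follows from Lemma~\ref{lem:monodromy}, since $\eta$ is defined on the whole family.

Proposition~\ref{prop:lefschetz} also gives $\mathcal K_i=R^0\jmath_*\jmath^*\mathcal K_i$. Consider a point $b\in\cB$ where the multiplicities of the roots form partitions $\mu_\gamma$. The stalk at $b$ is then the space of invariants in $\cV_{\dd+\hh,i}$ of the Young subgroup $\mathfrak S_\mu=\prod_\gamma\mathfrak S_{\mu_\gamma}$. Let $I$ be the normalized product of the factors in Definition~\ref{def:Iq} coming from arcs and peripheral loops. Proposition~\ref{prop:regular} gives
\begin{equation}
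\label{eqn:young}
\sum_{\dd,i}\dim\cV_{\dd,i}^{\mathfrak S_\mu}\cdot q^iX_\dd=I\cdot\prod_\gamma\prod_mU_{\mu_{\gamma,m}}(z_\gamma).
\end{equation}
The two extreme choices of $\mu$ give the bangle and the band.

Let $\mathrm{ch}$ denote the Frobenius characteristic. The dimension of the invariants of a Young subgroup is the pairing of $\mathrm{ch}$ with a product of complete symmetric functions. The trace of a long cycle is its pairing with a power sum. Evaluation at $(y,y^{-1})$ sends the complete symmetric function of degree $k$ to $U_k(y+y^{-1})$, and the power sum of degree $k$ to $P_k(y+y^{-1})$. Products of complete symmetric functions span all symmetric functions. So~\eqref{eqn:young} implies, by linearity in each loop, that
\[
\sum_{\dd,i}\Tr(w\,|\,\cV_{\dd,i})\cdot q^iX_\dd=I\cdot\prod_\gamma P_{k_\gamma}(z_\gamma)=\II^q(\ell).\qedhere
\]
\end{proof}

\subsection{An example on the annulus}

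Let $\Sigma$ be an annulus with one marked point on each boundary component, and let $\ell$ be its core $\gamma$ with weight~4. The internal edges form the Kronecker quiver $1\rightrightarrows2$, and $\Phi=\QQ$. We have $z_\gamma=x+y+x^{-1}$, where $y=X_{\ee_2+\hh_\gamma}$.

\begin{proposition}
\label{prop:sharp}
For this lamination, the following statements hold.
\begin{enumerate}
\item Let $\dd=(1,1)$. The coefficient of $X_{\dd+\hh}$ in $\II^q(\ell)$ is zero. For every potential on $\widetilde Q$, however, $\Mst_\dd$ has positive Euler characteristic.
\item Let $\dd=(1,2)$. The coefficient of $X_{\dd+\hh}$ in $\II^q(\ell)$ is $q^{-3}(1+q^2+q^4+q^6)$. No constructible subset of $\Gr_\dd(M_{T,\ell})$ has Poincar\'e polynomial $1+q^2+q^4+q^6$.
\end{enumerate}
\end{proposition}

\begin{proof}
The terms of $P_4(z_\gamma)$ with $d_1=d_2$ are those that do not involve $y$. Their sum is $x^4+x^{-4}$, so the first coefficient is zero. The framed quiver has four arrows $2\to\infty$ and four arrows $\infty\to1$. For any potential, the latter vanish on $\Mst_\dd$, as in Proposition~\ref{prop:moduli}. So $\Mst_\dd$ is cut out of $\mathbb P^1\times\mathbb P^3$ by four bilinear equations. It maps onto the nonempty zero set of their determinant in $\mathbb P^1$, and the fibers are projective spaces. Its Euler characteristic is therefore positive.

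Now let $\dd=(1,2)$. By Lemma~\ref{lem:cells}, the coefficients of $X_{\dd+\hh}$ in $U_4(z_\gamma)$ and $U_2(z_\gamma)$ are $(q^2+1+q^{-2})(q+q^{-1})$ and $q+q^{-1}$. Their difference is as stated. The Grassmannian has Poincar\'e polynomial $1+2q^2+2q^4+q^6$. It is the zero locus of a section of a bundle of rank~4 on $\mathbb P^3\times\Gr(2,4)$, so all of its components have dimension at least~3. Hence it is an irreducible projective threefold. Every proper constructible subset therefore has $H^6=0$, and the whole variety has the wrong second Betti number.
\end{proof}

\end{document}
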